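\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bZ}{\breve{\Z}_p}
\newcommand{\bQ}{\breve{\Q}_p}
\newcommand{\KK}{\breve{K}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Bui}{\mathcal{B}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
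\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Boundary strata via graded lattices]
{Boundary strata of Hodge-type integral models via graded lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mao's theorem that the strata of the minimal
compactification of a Pappas--Rapoport integral model of Hodge type, at
quasi-parahoric level, are finite \'etale quotients of smaller
Pappas--Rapoport models. The proof also covers the Kisin--Pappas and
Kisin--Pappas--Zhou versions. It rests on one cocharacter, which grades both
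the symplectic lattice and the local model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To argue by induction along the boundary of a Shimura variety, one needs the
boundary to be built from objects of the same kind as the interior.

Let $(G,X)$ be a Shimura datum of Hodge type. Over the reflex field, each
stratum of the minimal compactification of $\Sh_K(G,X)$ is the quotient of a
Shimura variety $\Sh_{K_h}(G_h,X_h)$ by a finite group $\Delta$ \cite{Pink}.
Madapusi Pera \cite{Mad} extended this picture to the integral model $\Ss_K$
obtained by normalizing a Siegel moduli space. The strata of $\Ss_K^{\min}$ are
quotients $\Delta\backslash Y$, where $Y$ is the normalization of a smaller
Siegel moduli space in $\Sh_{K_h}(G_h,X_h)$. Such a normalization need not be
canonical, and such a quotient could a priori be ramified. Madapusi Pera
predicted that $Y$ is a Kisin--Pappas model when $\Ss_K$ is one, and Mao proved
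the following.

\begin{theorem}[{\cite[Theorem 1.3]{Mao}; see Theorem \ref{thm:main}}]
\label{thm:intro}
Let $p$ be any prime, let $K_p$ be quasi-parahoric, and let $\Ss_K$ be the
Pappas--Rapoport model. For every stratum $\Delta\backslash Y$ of
$\Ss_K^{\min}$:
\begin{enumerate}
\item $Y$ is the Pappas--Rapoport model of a Shimura variety of Hodge type with
quasi-parahoric level;
\item $Y\to\Delta\backslash Y$ is finite \'etale;
\item if $\Ss_K$ is a Kisin--Pappas (resp.\ Kisin--Pappas--Zhou) model, then so
is $Y$, under the conditions below.
\end{enumerate}
\end{theorem}

The conditions in (3) are exactly those of \cite{Mao}. The Siegel embedding at
the boundary is proved to be good, and is assumed to be very good in the sense
of \cite{KPZ}. In the Kisin--Pappas--Zhou case, $G_h$ is also assumed to be
$R$-smooth.

\subsubsection{}
Our proof uses one observation for each part. Let $\Lambda$ be the lattice at
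$p$ that defines the Siegel moduli space.

For (1), we split the weight filtration of the cusp by a cocharacter $\lambda$
adapted to the level. Then $\Lambda$ is graded by $\lambda$, and passing to the
Levi quotient means taking the diagonal blocks of an integral block triangular
matrix. This determines the level at the boundary.

For (2), we note that $\Delta$ acts compatibly with prime-to-$p$ Hecke operators
on the smaller Siegel tower, and these act freely. An element with a fixed point
is therefore a Hecke operator at $p$. By (1), it is a deck transformation of an
\'etale cover.

For (3), the same $\lambda$ grades the coordinate rings of affine charts of the
local model in nonnegative degrees. Their parts of degree zero are normal, and
this identifies the local model of the boundary.

\subsubsection{}
In \cite{Mao} the level groups are computed from factorizations into root
groups, for several types of subgroup. They are then compared with the Siegel
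side through embeddings of buildings and through the successive modifications of
the Siegel embedding. Part (2) is quoted there from Wu \cite{Wu}, who proves it
in greater generality by twisting $1$-motives. Our proof of
Theorem \ref{thm:intro} needs none of these steps. Mao and Wu \cite{MW} have
since constructed canonical compactifications for Shimura varieties of abelian
type. They build on \cite{Wu}, which in turn uses Mao's computation of the level
groups. We use no result of these three papers.

Like \cite{Mao}, we quote the theorems that construct the objects in the
statement: the compactification \cite{Mad}, the canonical models
\cite{PR,DvHKZ}, and the local models \cite{AGLR,GL}.

Several ingredients have precedents. Treating parabolic subgroups through
cocharacters is the dynamic method of \cite[\S2.1]{CGP}. The intersection of a
parahoric subgroup with a Levi subgroup is computed in \cite[Lemma 4.1.1]{HRo}.
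The freeness in (2) goes back to Pink in characteristic zero \cite{Pink92}.
Actions of $\Gm$ on local models are studied in \cite{HRi,AGLR}. The big cell
argument in Lemma \ref{lem:closed} is the one used in \cite{KZ} and \cite{Mao}.

Sections \ref{sec:local} and \ref{sec:global} prove Theorem \ref{thm:intro}.
The longer statement in \cite[\S3.6]{Mao} records some further facts about the
boundary, which we derive in Section \ref{sec:further}.

\section{Level groups and local models at boundary}\label{sec:local}

This section takes place over $\Q_p$. In subsection \ref{ss:setup} we fix the
setting. In subsection \ref{ss:levels} we grade the lattice and compute the
level groups. Subsection \ref{ss:good} treats good embeddings, and is needed
only for part (3) of Theorem \ref{thm:intro}.

\subsection{Set up}\label{ss:setup}

Let $\bQ$ be the completed maximal unramified extension of $\Q_p$, with ring of
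integers $\bZ$ and Frobenius $\sigma$. Let $G$ be a connected reductive group
over $\Q_p$, and let $x$ be a point of its extended building $\Bui(G)$. Write
$\KK_x$ for the stabilizer of $x$ in $G(\bQ)$, and $\GG_x$ for the unique smooth
affine model of $G$ with $\GG_x(\bZ)=\KK_x$. We use three standard facts.
\begin{enumerate}
\item[(B1)] The parahoric subgroup at $x$ is
$\KK_x^\circ=\KK_x\cap\ker\kappa_G$, and it has finite index in $\KK_x$. Here
$\kappa_G$ is the Kottwitz homomorphism. It is functorial in $G$ and takes
values in a finitely generated abelian group \cite{HRa}.
\item[(B2)] If a parabolic subgroup $Q$ contains a maximal split torus $S$, and
$x_0$ lies in the apartment of $S$, then
$G(\Q_p)=Q(\Q_p)\,N_G(S)(\Q_p)\,G(\Q_p)_{x_0}$ \cite[7.3.1]{BT1}.
\item[(B3)] The building of a Levi subgroup $L$ is identified with the union of
the apartments of $\Bui(G)$ whose tori lie in $L$. An isogeny
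$G_1\times G_2\to L$ identifies $\Bui(L)$ with $\Bui(G_1)\times\Bui(G_2)$. Both
identifications are equivariant and extend over $\bQ$ \cite[\S2.1]{Landvogt}.
\end{enumerate}
A subgroup $K_p\subset G(\Q_p)$ is \emph{quasi-parahoric at $x$} if
$K_p=\KK^\sigma$ for a $\sigma$-stable group $\KK$ with
$\KK_x^\circ\subset\KK\subset\KK_x$. We put $K_p^+=\KK_x^\sigma$.

Suppose now that $G\subset\GSp(V,\psi)$, with similitude character $\nu$.

\begin{definition}
A lattice $\Lambda\subset V$ is \emph{nice} for $x$ if
$\KK_x=G(\bQ)\cap\GL(\Lambda\otimes\bZ)$.
\end{definition}

A cusp will provide the following data.
\begin{itemize}
\item A cocharacter $\lambda_0$ of $G$ with weights in $\{0,1,2\}$ on $V$ and
$\nu(\lambda_0(t))=t^2$. Let $Q\subset G$ be the parabolic subgroup that
stabilizes the filtration $V\supset V_{\geq1}\supset V_{\geq2}$, and let $W$ be
its unipotent radical.
\item A connected normal subgroup $P\subset Q$ that contains $W$ and the image
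of $\lambda_0$, and acts trivially on $\gr_0V$.
\end{itemize}
Let $H=\GSp(\gr_1V)$, regarded as a subgroup of $\GL(\gr_1V)\times\Gm$, so that
$H=\Gm$ when $\gr_1V=0$. Put
\[
\rho=(\gr_1,\nu):Q\to H,\qquad G_h=\rho(P).
\]
The form $\psi$ pairs $\gr_0V$ with $\gr_2V$, so $P$ acts on $\gr_2V$ through
$\nu$. Hence $\rho|_P$ has kernel $W$. If $\gr_1V=0$, then $G_h=H=\Gm$.

\subsection{Computing the level groups}\label{ss:levels}

Fix a self-dual lattice $\Lambda$ that is nice for $x$.

\begin{lemma}\label{lem:grading}
There is $w\in W(\Q_p)$ such that $x\in\Bui(L)$, where $L$ is the centralizer in
$G$ of $\lambda=w\lambda_0w^{-1}$. For any such $w$, the weight spaces $V_i$ of
$\lambda$ satisfy
\[
\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2,\qquad
\Lambda_i=\Lambda\cap V_i .
\]
\end{lemma}

\begin{proof}
Let $S$ be a maximal split torus containing the image of $\lambda_0$. Write
$x=gx_0$ with $x_0$ in the apartment of $S$. Applying (B2) to $g$, we find
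$q\in Q(\Q_p)$ such that $x$ lies in the apartment of $qSq^{-1}$. Take
$\lambda=q\lambda_0q^{-1}$. It has the required form because
$Q=W\rtimes Z_G(\lambda_0)$.

The group $\lambda(\bZ^\times)$ is bounded and central in $L(\bQ)$. It therefore
fixes $x$, and so preserves $\Lambda\otimes\bZ$. Choose $t\in\bZ^\times$ with
$1,t,t^2$ distinct modulo $p$. By Lagrange interpolation, the projections onto
the $V_i$ are polynomials in $\lambda(t)$ with coefficients in $\bZ$. Hence they
preserve $\Lambda$.
\end{proof}

Fix such a $\lambda$. Since $\psi(V_i,V_j)=0$ unless $i+j=2$, the lattice
$\Lambda_1=\gr_1\Lambda$ is self-dual. Put $\HH=\GSp(\Lambda_1)$. The closed
immersion
\begin{equation}\label{eq:section}
s:\HH\to\GSp(\Lambda),\qquad g\mapsto\operatorname{diag}(1,g,\nu(g)),
\end{equation}
identifies $G_h$ with $P\cap L$. This is a connected normal subgroup of the
reductive group $L$, so there is a connected normal subgroup $G'\subset L$ such
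that $G_h\times G'\to L$ is an isogeny. By (B3) we can write
$x=(x_h,x')\in\Bui(G_h)\times\Bui(G')$.

\begin{proposition}\label{prop:level}\leavevmode
\begin{enumerate}
\item We have $\KK_{x_h}=G_h(\bQ)\cap\KK_x=G_h(\bQ)\cap\HH(\bZ)$. In particular,
if $V_1\neq0$, then $\Lambda_1$ is nice for $x_h$.
\item Let $K_p$ be quasi-parahoric at $x$. Then
$K_{h,p}:=\rho(K_p\cap P(\Q_p))$ equals $K_p\cap G_h(\Q_p)$ and is
quasi-parahoric at $x_h$. If $K_p=K_p^+$, then $K_{h,p}=K_{h,p}^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first equality holds because $G_h$ acts trivially on $\Bui(G')$. The
second follows from \eqref{eq:section}, because $\Lambda$ is nice.

(2) Let $q\in K_p\cap P(\Q_p)$, and write $q=lu$ with $l\in G_h(\Q_p)$ and
$u\in W(\Q_p)$. Then $l$ is the block diagonal part of the block triangular
matrix $q\in\GL(\Lambda)$. So $l$ and $u$ lie in $\GL(\Lambda)$, and hence in
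$\KK_x$. The element $u$ has $n$-th roots in $W(\Q_p)$ for all $n$, so
$\kappa_G(u)=0$. By (B1), $u\in K_p$, and therefore $l\in K_p$. This proves the
equality.

Write $K_p=\KK^\sigma$. By (1) and the functoriality of $\kappa$,
\[
\KK_{x_h}^\circ\subset G_h(\bQ)\cap\KK_x^\circ
\subset G_h(\bQ)\cap\KK\subset G_h(\bQ)\cap\KK_x=\KK_{x_h}.
\]
Since $K_{h,p}=(G_h(\bQ)\cap\KK)^\sigma$, the remaining assertions follow.
\end{proof}

\subsection{Good embeddings}\label{ss:good}

The constructions of \cite{KP} and \cite{KPZ} are considered under the following
hypotheses.
\begin{itemize}
\item[(KP)] $p>2$, $p\nmid|\pi_1(G^\der)|$, and $G$ splits over a tame extension
of $\Q_p$.
\item[(KPZ)] $p>2$, $p\nmid|\pi_1(G^\der)|$, and $G$ is $R$-smooth.
\end{itemize}
A group is $R$-smooth if the centralizer of a maximal $\bQ$-split torus is an
$R$-smooth torus. We need two facts about this notion \cite[\S2.4]{KZ}. Tamely
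ramified tori are $R$-smooth. A closed immersion of an $R$-smooth torus into any
torus extends to a closed immersion of N\'eron models \cite[Lemma 2.4.4]{KZ}.

\begin{lemma}\label{lem:KP}
The group $G_h$ splits over every field that splits $G$, and $\pi_1(G_h^\der)$
embeds in $\pi_1(G^\der)$. Hence \textup{(KP)} passes from $G$ to $G_h$, and so
does \textup{(KPZ)} when $G_h$ is $R$-smooth.
\end{lemma}

\begin{proof}
Over a splitting field, choose a split maximal torus $T$ of $G$ containing the
image of $\lambda$. Then $T\cap G_h$ is a split maximal torus of $G_h$. For a
Borel subgroup between $T$ and $Q$, the simple coroots of $G_h$ are among those
of $G$. So a cocharacter of $T\cap G_h^\der$ that lies in the coroot lattice of
$G$ already lies in the coroot lattice of $G_h$.
\end{proof}

For the rest of this section, assume $V_1\neq0$.

\begin{lemma}\label{lem:closed}
If $\GG_x\to\GL(\Lambda)$ is a closed immersion and $G_h$ is $R$-smooth, then
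$\GG_{x_h}\to\GL(\Lambda_1)$ is a closed immersion.
\end{lemma}

\begin{proof}
Work over $\bZ$. Let $T$ be the centralizer of a maximal split torus of
$L_{\bQ}$ whose apartment contains $x$. By \cite[4.6.2]{BT2}, $\GG_x$ contains
an open big cell
\[
\Omega=\prod_{a<0}\mathcal U_a\times\mathcal T\times\prod_{a>0}\mathcal U_a .
\]
Here $a$ runs over the nondivisible roots, $\mathcal U_a$ is a smooth model of
the root group, and $\mathcal T$ is the connected N\'eron model of $T$. The
closure of $T\cap G_h$ in $\mathcal T$ is smooth, by $R$-smoothness. Its product
with the $\mathcal U_a$, for the roots $a$ of $G_h$, is a smooth closed
subscheme of $\Omega$ whose generic fiber is dense in $G_h$. So the closure of
$G_h$ in $\GG_x$ is smooth along the identity section, and hence smooth. By
Proposition \ref{prop:level}(1), this closure is $\GG_{x_h}$. Thus $\GG_{x_h}$
is closed in $s(\HH)\cong\HH$, and $\HH$ is closed in $\GL(\Lambda_1)$.
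\end{proof}

Let $\mu$ be a geometric cocharacter of $G_h\subset G$ with weights $0,1$ on $V$
and $\nu(\mu(t))=t$. Assume that its conjugacy classes under $G_h$ and under $G$
have the same field of definition, with ring of integers $\OO$. Let $\Gr$ denote
the Grassmannian of subspaces of half rank, over $\OO$. The weight zero space of
$\mu$ has the form $\FF=V_0\oplus\FF_1$ with $\FF_1\subset V_1$.

Let $M$ and $M_h$ be the local models of $(G,x,\mu)$ and $(G_h,x_h,\mu)$. We use
the following properties of local models \cite{AGLR,GL}, stated for $M$.
\begin{enumerate}
\item[(M1)] $M$ is a normal, flat, projective $\OO$-scheme. Its generic fiber is
the flag variety $G\cdot\FF$.
\item[(M2)] $M(\overline{\mathbb F}_p)$ is a subset of $G(\bQ)/\KK_x^\circ$.
Both $M$ and this inclusion are functorial in the parahoric group scheme and
$\mu$. The local model of $\GL(\Lambda)$ is $\Gr(\Lambda)$.
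\end{enumerate}
(With the opposite sign convention for $\mu$, take the weight one space, and
exchange $\Lambda_0$ and $\Lambda_2$ below.)

\begin{definition}[{\cite[Definition 3.4.4]{KPZ}}]
A nice lattice $\Lambda$ is \emph{good} if $\GG_x\to\GL(\Lambda)$ and
$M\to\Gr(\Lambda)$ are closed immersions.
\end{definition}

\begin{proposition}\label{prop:good}
If $\Lambda$ is good and $G_h$ is $R$-smooth, then $\Lambda_1$ is good.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:level} and Lemma \ref{lem:closed}, only the local model
remains. Embed $\Gr(\Lambda_1)$ in $\Gr(\Lambda)$ by adding $\Lambda_0$, and put
$M_0=M\cap\Gr(\Lambda_1)$.

We first show that $M_0$ is normal. A decomposition $\Lambda_1=A\oplus B$ into
summands of equal rank gives an affine chart
$\Hom(\Lambda_0\oplus A,\,B\oplus\Lambda_2)$ of $\Gr(\Lambda)$, and these charts
cover $\Gr(\Lambda_1)$. On such a chart $\lambda$ acts linearly with weights in
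$\{0,1,2\}$. The weight zero part $\Hom(A,B)$ is the intersection of the chart
with $\Gr(\Lambda_1)$. Now $M$ is stable under $\lambda$, being the closure of a
$G$-orbit. So it meets the chart in $\Spec R$ for a graded ring
$R=\bigoplus_{n\geq0}R_n$, and $M_0$ meets the chart in
$\Spec R/R_{>0}=\Spec R_0$. If $R\neq0$, it is a normal domain by (M1). Then so
is $R_0$. Indeed, if a fraction $a/b$ with $a,b\in R_0$ is integral over $R_0$,
then it lies in $R$, and it has degree zero.

The generic fiber of $M_0$ contains $G_h\cdot\FF$ and is fixed pointwise by
$\lambda$. Its tangent space at $\FF$ thus lies in the image of
$(\Lie G)^\lambda=\Lie L$. This equals the image of $\Lie G_h$, because $G'$
commutes with $\mu$. Hence $G_h\cdot\FF$ is an irreducible component of the
generic fiber. Its closure $M'$ is an irreducible component of $M_0$, and is
therefore normal.

The morphism $M_h\to\Gr(\Lambda_1)$ is proper, and birational onto $M'$. By
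(M2), on $\overline{\mathbb F}_p$-points it is a restriction of
\[
G_h(\bQ)/\KK_{x_h}^\circ\longrightarrow
\GL(V_1\otimes\bQ)/\GL(\Lambda_1\otimes\bZ).
\]
This map has finite fibers, by Proposition \ref{prop:level}(1) and (B1). So
$M_h\to M'$ is finite and birational with normal target, and hence an
isomorphism.
\end{proof}

\section{Minimal compactifications of Hodge type}\label{sec:global}

In subsections \ref{ss:models} and \ref{ss:cusps} we recall the integral models
and their compactifications. In subsection \ref{ss:etale} we prove that the
quotient maps are \'etale. Subsection \ref{ss:summary} assembles the proof of
the theorem.

\subsection{Integral models}\label{ss:models}

Let $(G,X)\hookrightarrow(\GSp(V,\psi),X^\ddagger)$ be a Siegel embedding. Let
$E$ be the reflex field of $(G,X)$, and let $v\mid p$ be a place of $E$.
Integral models are taken over $\OO_{E,(v)}$. Let $K=K_pK^p$, where $K_p$ is
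quasi-parahoric at $x\in\Bui(G_{\Q_p})$ and $K^p$ lies in a neat compact open
subgroup $K^{\ddagger,p}\subset\GSp(V)(\A_f^p)$. A lattice
$\Lambda\subset\Lambda^\vee$ in $V_{\Q_p}$ defines a moduli scheme of polarized
abelian schemes with level $K^{\ddagger,p}$. Let $\Ss_K$ be its normalization in
$\Sh_K(G,X)$.

\begin{theorem}[Pappas--Rapoport; Daniels--van Hoften--Kim--Zhang]
\label{thm:PR}
Suppose that $\Lambda$ is nice for $x$. As $K^p$ varies, the schemes $\Ss_K$
form the canonical integral model in the sense of Pappas and Rapoport. In
particular, they do not depend on the Siegel embedding or on the nice lattice.
The morphism $\Ss_{K_pK^p}\to\Ss_{K_p^+K^p}$ is finite \'etale.
\end{theorem}

See \cite[Theorems 4.2.4 and 4.5.2]{PR} and
\cite[Theorem I, \S1.3 and \S4.1]{DvHKZ}, where it is also shown that an
embedding with a nice lattice exists. Under (KP), resp.\ (KPZ), the
\emph{Kisin--Pappas}, resp.\ \emph{Kisin--Pappas--Zhou}, model is the scheme
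$\Ss_K$ obtained from a good lattice that is moreover very good
\cite[Definition 5.2.5]{KPZ}. We will not use the content of the last condition.

Zarhin's trick replaces $\Lambda$ by the lattice
$\Lambda^4\oplus(\Lambda^\vee)^4$, which is self-dual for a suitable form on
$V^8$. The new lattice is stable under $\KK_x$ and has $\Lambda$ as an
equivariant direct summand, so it is nice, or good, whenever $\Lambda$ is. From
now on $\Lambda$ is any self-dual nice lattice. This includes the ``adjusted''
embeddings used in \cite{Mao}.

\subsection{Boundary strata}\label{ss:cusps}

We follow \cite[Chapters 4, 6, 12]{Pink} and \cite[\S2]{Mad}. Fix a cusp label
representative $\Phi=(Q,X^+,g)$. After translating $K$, $K^{\ddagger,p}$, $x$
and $\Lambda$ by $g$, and scaling $\psi$ by a power of $p$, we may assume $g=1$.

The admissible parabolic subgroup $Q$ is the stabilizer of a weight filtration
on $V$ with weights $0,-1,-2$. Let $P\subset Q$ be Pink's normal subgroup, and
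let $\lambda_0$ be a rational cocharacter of $P$ that splits this filtration.
These are data as in subsection \ref{ss:setup}, defined over $\Q$, where
$\gr_iV$ has weight $-i$. We keep the notation $W$, $H$, $\rho$, $G_h$.

The boundary Shimura datum $(G_h,X_h)$ has reflex field $E$. Its Hodge
cocharacter, lifted to a Levi subgroup of $P$, is conjugate in $G$ to that of
$(G,X)$ \cite[12.1]{Pink}. There is a natural morphism from $(G_h,X_h)$ to the
Siegel datum $(H,X_H)$. It is equivariant, through $\rho$, for the stabilizer
$Q(\Q)^\star\subset Q(\Q)$ of the boundary component.

This morphism is an embedding, so $(G_h,X_h)$ is of Hodge type. Indeed, $X_h$ is
a homogeneous finite cover of the conjugacy class of a homomorphism $h$ from the
Deligne torus. If $\gr_1V\neq0$, the centralizer of $h$ in $G_h(\R)$ is an
extension of a connected compact group by the scalars
$\R^\times\subset h(\CC^\times)$. It is therefore connected, and the cover is
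trivial. If $\gr_1V=0$, then $G_h=H=\Gm$ and $X_h=X_H$ has two points.

Put $K_h=\rho(K\cap P(\A_f))=K_{h,p}K_h^p$ and $K_Q=K\cap Q(\A_f)$. The group
\[
\Gamma=Q(\Q)^\star\cap P(\A_f)K_Q
\]
acts on $\Sh_{K_h}(G_h,X_h)$ through a finite quotient $\Delta$. If $\gamma=ak$
with $a\in P(\A_f)$ and $k\in K_Q$, then on complex points
\begin{equation}\label{eq:action}
\gamma[z,b]=[\rho(\gamma)z,\ \rho(\gamma)\,b\,\rho(k)^{-1}],
\qquad z\in X_h,\quad b\in G_h(\A_f).
\end{equation}

Let $J\subset H(\A_f^p)$ be the image of the stabilizer of the filtration in
$K^{\ddagger,p}$. It is a neat compact open subgroup containing $\rho(K_Q^p)$.
For an open subgroup $N\subset J$, let $\As_N$ be the smooth Siegel model for
$(H,X_H)$ of level $\HH(\Z_p)N$. If $N$ is normal in $J$, then $\As_N\to\As_J$
is an \'etale $J/N$-torsor. Let $Y$ be the normalization of $\As_J$ in
$\Sh_{K_h}(G_h,X_h)$. It is also the normalization of $\As_N$ for every
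$N\supset K_h^p$.

When $\gr_1V=0$, the scheme $Y$ is itself a Siegel model of genus zero, finite
\'etale over the base. As usual, we count it as a model of each of the three
kinds.

\begin{theorem}[{Madapusi Pera, \cite[Theorem 5.2.11]{Mad}}]\label{thm:Mad}
The scheme $\Ss_K$ has a normal projective compactification $\Ss_K^{\min}$ that
extends the minimal compactification of its generic fiber. It is stratified by
the schemes $\Delta\backslash Y$, one for each cusp label $[\Phi]$.
\end{theorem}

\subsection{The action of $\Delta$}\label{ss:etale}

\begin{proposition}\label{prop:etale}
The morphism $Y\to\Delta\backslash Y$ is finite \'etale.
\end{proposition}

\begin{proof}
Suppose that $\gamma=ak\in\Gamma$ fixes a geometric point $y$ of $Y$. It
suffices to show that $\gamma$ is the identity on the connected component of
$y$. For then the stabilizer of each component acts on it through a group that
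acts freely.

Let $N\subset J$ be open and normal. The group $K_h^pN$ is normalized by
$\rho(k^p)$. By \eqref{eq:action}, the morphism $Y\to\As_{K_h^pN}$ carries
$\gamma$ to the Hecke operator $\rho(k^p)^{-1}$, because $\rho(\gamma)\in H(\Q)$
and $\rho(k_p)\in\HH(\Z_p)$. (Identities between morphisms from $Y$ may be
checked on the generic fiber.) This Hecke operator therefore has a fixed point.
Since $\As_N\to\As_J$ is a $J/N$-torsor, it follows that $\rho(k^p)\in K_h^pN$.
As $N$ is arbitrary and $K_h^p$ is closed, $\rho(k^p)\in K_h^p$.

The rational element $\rho(\gamma)=\rho(a)\rho(k)$ now lies in $G_h(\Q_\ell)$
for $\ell\neq p$, and hence in $G_h(\Q)$. By Proposition \ref{prop:level}(1),
\[
\rho(k_p)=\rho(a_p)^{-1}\rho(\gamma)\in G_h(\Q_p)\cap\HH(\Z_p)=K_{h,p}^+ ,
\]
and \eqref{eq:action} becomes $\gamma[z,b]=[z,b\rho(k_p)^{-1}]$. So $\gamma$ is
an automorphism of $Y$ over the model $Y^+$ of level $K_{h,p}^+K_h^p$. The
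morphism $Y\to Y^+$ is finite \'etale by Proposition \ref{prop:level} and
Theorem \ref{thm:PR}; it is the identity if $\gr_1V=0$. Thus the locus where
$\gamma$ agrees with the identity is open and closed, and it contains $y$.
\end{proof}

\subsection{Summary}\label{ss:summary}

\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $K_p$ be quasi-parahoric at $x$, and let $\Lambda$ be
self-dual and nice for $x$. Then $\Ss_K^{\min}$ is stratified by the schemes
$\Delta\backslash Y$, and the following hold at every cusp label.
\begin{enumerate}
\item The datum $(G_h,X_h)$ is of Hodge type, $K_{h,p}$ is quasi-parahoric, and
$Y$ is the Pappas--Rapoport model of $\Sh_{K_h}(G_h,X_h)$. If $K_p$ is the
stabilizer of $x$, then $K_{h,p}$ is the stabilizer of $x_h$.
\item The morphism $Y\to\Delta\backslash Y$ is finite \'etale.
\item Suppose that $\Lambda$ is good, and that $G$ satisfies \textup{(KP)}
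(resp.\ that $G$ satisfies \textup{(KPZ)} and $G_h$ is $R$-smooth). Then $G_h$
satisfies \textup{(KP)} (resp.\ \textup{(KPZ)}), and the lattice $\Lambda_1$
that defines $Y$ is good. When it is very good, $Y$ is therefore the
Kisin--Pappas (resp.\ Kisin--Pappas--Zhou) model.
\end{enumerate}
\end{theorem}

\begin{proof}
The stratification is Theorem \ref{thm:Mad}, and (2) is
Proposition \ref{prop:etale}. If $\gr_1V=0$, then $K_{h,p}=\Z_p^\times$ and the
boundary embedding is the identity, so (1) and (3) are trivial. Otherwise,
Proposition \ref{prop:level} says that Theorem \ref{thm:PR} applies to
$(G_h,X_h)\hookrightarrow(H,X_H)$, with level $K_{h,p}$ and lattice $\Lambda_1$.
This gives (1). Part (3) follows from Lemma \ref{lem:KP} and
Proposition \ref{prop:good}, since under (KP) the group $G_h$ is tamely
ramified and hence $R$-smooth.
\end{proof}

\section{Further structures at boundary}\label{sec:further}

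The proof of Theorem \ref{thm:intro} is complete. We now turn to the other
assertions listed with it in \cite[\S3.6]{Mao}. Subsection \ref{ss:torsor}
concerns the toroidal boundary, and subsection \ref{ss:inherit} the properties
that $(G_h,x_h)$ inherits from $(G,x)$.

\subsection{Abelian scheme torsors}\label{ss:torsor}

Let $U\subset W$ be the subgroup of weight two for $\lambda_0$. Then
$\vv=W/U$ is a subrepresentation of the representation $\Hom(\gr_0V,\gr_1V)$ of
$G_h$. Let $K_\vv\subset\vv(\A_f)$ be the image of $K\cap W(\A_f)$. The mixed
Shimura variety $C_E\to Y_E$ attached to $P/U$ is a torsor under the abelian
scheme $A_E$ whose homology is given by $\vv$ and the lattice $K_\vv$
\cite[Chapter 3]{Pink}. For the Siegel datum, these objects extend to a torsor
$C^\ddagger$ under an abelian scheme $A^\ddagger$ over some $\As_N$ with
$N\supset K_h^p$ \cite[\S2.2]{Mad}. Let $A$ and $C$ be the normalizations of
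$A^\ddagger_Y$ in $A_E$ and of $C^\ddagger_Y$ in $C_E$.

\begin{proposition}
The scheme $A$ is an abelian scheme over $Y$, and $C$ is an $A$-torsor.
\end{proposition}

\begin{proof}
We may assume $\vv\neq0$. Normalization commutes with \'etale base change, so we
may pull everything back to a cover of $Y$ obtained by shrinking $K_h^p$.

The image $\breve D$ of $\KK_x\cap W(\bQ)$ in $\vv(\bQ)$ is a bounded open
subgroup, stable under $\sigma$ and $\KK_{x_h}$. It is a $\bZ$-lattice, because
$\lambda(t)\in\KK_{x_h}$ acts on it by $t$ for $t\in\bZ^\times$. The kernel
$\KK_x\cap U(\bQ)$ is isomorphic to $(\Lie U_{\Q_p}\cap\End\Lambda)\otimes\bZ$,
on which $\sigma-1$ is surjective. Also $K_p\cap W(\Q_p)=K_p^+\cap W(\Q_p)$, as
in the proof of Proposition \ref{prop:level}. Hence
$\breve D^\sigma=K_{\vv,p}$, and so $\breve D=K_{\vv,p}\otimes\bZ$.

The Hodge structure $\vv$ lies in a sum of copies of $\gr_1V$, so it is
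polarized by $\psi$. Thus $G_h\to\GSp(\gr_1V\oplus\vv)$ is a Siegel embedding.
We scale its form to be integral on $\Lambda_1\oplus K_{\vv,p}$. By the previous
paragraph, this lattice is nice for $x_h$. By Theorem \ref{thm:PR}, the new
embedding defines the same model $Y$. So $A_E$ is a direct factor of the generic
fiber of an abelian scheme over $Y$. Homomorphisms of abelian schemes extend
over a normal base \cite[I.2.7]{FC}, so $A_E$ extends to an abelian scheme $A'$.
For the same reason, $A_E\to A^\ddagger_{Y_E}$ and a left inverse up to isogeny
both extend. Therefore $A'\to A^\ddagger_Y$ is finite, and $A'=A$ by normality.

It remains to find a section of $C_E$ whose image in $C^\ddagger$ extends over
$Y$, since such a section identifies $C$ with $A$. The set of $w$ allowed in
Lemma \ref{lem:grading} is stable under $K_p\cap W(\Q_p)$. It is therefore open,
and we can take $w\in W(\Q)$. The splitting $s$ of \eqref{eq:section} is then
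defined over $\Q$. It respects the levels at $p$, and also the levels away from
$p$ once $N$ and $K_h^p$ are small. It thus induces compatible sections of
$C^\ddagger$ over the generic fiber of $\As_N$, and of $C_E$ over $Y_E$. The
first extends over the regular scheme $\As_N$ by Weil's extension theorem
\cite[\S8.4, Corollary 6]{BLR}, applied \'etale locally.
\end{proof}

\subsection{Inherited properties}\label{ss:inherit}

We return to the notation of Section \ref{sec:local}. With $T$ as in
Lemma \ref{lem:closed}, let $\KK_x^\natural$ be the product of $\KK_x^\circ$ and
the maximal bounded subgroup of $T(\bQ)$. This is the ``neutral''
quasi-parahoric subgroup of \cite{Mao}.

\begin{proposition}\leavevmode
\begin{enumerate}
\item If $G$ is quasi-split or residually split, then so is $G_h$. If $x$ is
special, hyperspecial, superspecial or absolutely special, then so is $x_h$.
\item We have $G_h(\bQ)\cap\KK_x^\natural=\KK_{x_h}^\natural$.
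\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over $\bQ$ or a finite extension of $\Q_p$, let $S\subset L$ be a maximal
split torus whose apartment contains $x$. Then $S_h=(S\cap G_h)^\circ$ is a
maximal split torus of $G_h$, with centralizer $Z_G(S)\cap G_h$. The affine
roots of $G_h$ are those of $G$ whose gradient is a root of $G_h$. So each of
the following passes to $G_h$: that $Z_G(S)$ is a torus; that $S$ stays maximal
split over $\bQ$; that $x$ lies on a wall in every root direction. Together with
Lemma \ref{lem:KP}, this proves (1).

(2) Work over $\bQ$. Let $\mathsf W_x$ be the subgroup of the Weyl group
generated by the linear parts of the reflections in walls through $x$. An
element of $N_G(S)\cap\KK_x$ lies in $\KK_x^\natural$ exactly when its image in
the Weyl group lies in $\mathsf W_x$. Moreover,
$\KK_{x_h}=\KK_{x_h}^\circ\cdot(N_{G_h}(S_h)\cap\KK_{x_h})$ \cite[\S4.6]{BT2}.
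So we need only see that $\mathsf W_x$ meets the Weyl group of $G_h$ in
$\mathsf W_{x_h}$. An element of this intersection fixes the common kernel of
the roots of $G_h$ pointwise. It is therefore a product of reflections in
$\mathsf W_x$ that do the same \cite[Theorem 1.12]{Hum}. Their roots lie in the
span of the roots of $G_h$, and so are roots of $G_h$.
\end{proof}

\begin{remark}
The two auxiliary classes of embeddings in \cite{Mao} are inherited as well.
Suppose that an equivariant toral embedding $\Bui(G)\to\Bui(\GSp(V))$ sends $x$
to $y$, as for a ``very nice'' embedding. It maps $\Bui(L)$ into the building of
the centralizer $H\times\GL(V_0)$ of $\lambda$. Restrict it to
$\Bui(G_h)\times\{x'\}$ and project to $\Bui(H)$. The result is an equivariant
toral embedding, and the lattice chain of the image of $x_h$ is $\gr_1$ of the
chain of $y$. An ``adjusted'' embedding is obtained by summing members of such a
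chain and applying Zarhin's trick. Both operations commute with $\gr_1$, where a
member of the new chain may occur more than once in the sum.
\end{remark}

\end{document}
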